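\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\filter}{\mathscr{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\cat}[1]{\langle #1 \rangle}

\title{Dynamically syndetic sets and a short construction\\ of uniformly recurrent subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamically syndetic sets are the supersets of the sets of times at which an orbit in a minimal system visits a nonempty open set. Glasscock and Le characterized them, and their central counterparts, by the syndeticity of intersections of translates and by means of syndetic, idempotent filters. We give a short, self-contained proof of both characterizations. The difficult implication comes down to a half-page induction on finite sets of binary words. A variant of the induction gives a one-page proof of the extension to countable groups due to Li and Yang.
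\end{abstract}

\section{Introduction}

For a minimal topological dynamical system $(X,T)$, a point $x \in X$, and a nonempty open set $U \subseteq X$, put
\[
  R(x,U) := \{ n \in \N \mid T^n x \in U \}.
\]
Supersets of $R(x,U)$ in $\N = \{1,2,\ldots\}$ are called \emph{dynamically syndetic}, and they are called \emph{dynamically central syndetic} when $U$ can be taken to contain $x$. This paper is about how to recognize such sets without being handed the system.

\subsection{Motivation: from combinatorics back to dynamics}

Every set $R(x,U)$ is \emph{syndetic}, meaning that it has bounded gaps, but bounded gaps alone do not make a set dynamically syndetic. Glasscock and Le \cite{GL} found the missing condition. They used it to settle a question of Host, Kra, and Maass \cite{HKM} on pointwise recurrence, and it underlies their later study of dynamically thick sets \cite{GL2}. The condition takes one line to state, while the existing proofs of its sufficiency take several pages. Our purpose is to give a proof that is nearly as simple as the statement.

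\subsection{The main result: one construction for two characterizations}

Here are the two characterizations, Theorems A and B of \cite{GL}. The terminology is recalled in Section \ref{sec:prelim}.

\begin{Maintheorem}[Glasscock--Le]\label{thm:A}
For $A \subseteq \N$, these three conditions are equivalent:
\begin{enumerate}
  \item $A$ is dynamically syndetic;
  \item $A$ has a nonempty subset $B$ such that $\bigcap_{f \in F} (B-f)$ is syndetic whenever $F \subseteq B$ is finite;
  \item some syndetic, idempotent filter contains a translate $A-n$ with $n \in \N$.
\end{enumerate}
\end{Maintheorem}

\begin{Maintheorem}[Glasscock--Le]\label{thm:B}
For $A \subseteq \N$, these three conditions are equivalent:
\begin{enumerate}
  \item $A$ is dynamically central syndetic;
  \item $A$ has a subset $B$ such that $B \cap \bigcap_{f \in F} (B-f)$ is syndetic whenever $F \subseteq B$ is finite;
  \item some syndetic, idempotent filter contains $A$.
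\end{enumerate}
\end{Maintheorem}

In each theorem, the work lies in producing a minimal system from condition (2). As in \cite{GL}, we do this by passing to a subset with a uniformly recurrent indicator function. The next statement, in which $\N_0 := \N \cup \{0\}$, serves for both theorems.

\begin{Maintheorem}\label{thm:C}
Suppose that $D \subseteq \N_0$ and that $\bigcap_{f \in F}(D-f)$ is syndetic for every finite $F \subseteq D$. Then for every $d \in D$, there is a uniformly recurrent $x \in \{0,1\}^{\N_0}$ that has $x_d = 1$ and vanishes outside $D$.
\end{Maintheorem}

\subsubsection{Earlier proofs}

We know of two earlier proofs of the difficult implication. Glasscock and Le \cite[Sec.~4]{GL} first use IP sets to strengthen the hypothesis so that it holds along the multiples of any given integer. They then build a ``shift-punch'' skew product over the $2$-adic odometer and analyze the nested dyadic windows in which it deletes elements of the set. Li and Yang \cite[Sec.~3]{LY}, who work in countable groups, enlarge a finite pattern by packing maximal disjoint families of copies of all earlier patterns around it, from the largest to the smallest. Their induction carries two covering estimates, one for the whole pattern and one for a frame along its boundary, and verifies them by a case analysis. The special case of thickly syndetic sets is older; see \cite[Thm.~1]{GW}, \cite[Thm.~2.4]{HY}, and \cite[Prop.~4.4]{DSY}.

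\subsubsection{The idea behind the new proof}

Like the earlier proofs, ours copies prefixes of $x$ to places where their $1$'s land in $D$. The obstacle is that the edges of a long copy interrupt the recurrence of shorter prefixes, and that these interruptions may pile up over infinitely many scales. The odometer in \cite{GL} and the frames in \cite{LY} are there to prevent this.

We remove the obstacle by the choice of induction hypothesis: \emph{every sufficiently long interval, wherever it begins and ends, can be filled with words of level $k$ whose $1$'s land in $D$}. To pass to level $k+1$, put the current prefix somewhere in the middle of an interval. What remains on either side is a long interval, so the hypothesis fills it exactly. Nothing has to be aligned, overwritten, or estimated near a boundary.

Building a minimal subshift from a hierarchy of words, each a concatenation of words from the level below, is a classical technique; see, for example, Hahn and Katznelson \cite{HK}. The nearest use of it that we know is by Koutsogiannis, Le, Moreira, Pavlov, and Richter \cite[Lemma~4.3]{KLMPR}, who prescribe the values of a minimal sequence on a set that is not piecewise syndetic. In that setting there are long intervals on which any word may be written. Here a word can be written only at special positions, which is why we let the lengths of the words vary freely. What we contribute is the hypothesis above and the observation that it propagates under the assumption of Theorem \ref{thm:C}.

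\subsection{An extension to countable groups}

The simplification is not confined to the integers. A subset $S$ of a group $G$ is \emph{syndetic} if $G = QS$ for some finite $Q \subseteq G$. Let $G$ act on the compact space $2^G$ of its subsets by $h \cdot Y := Yh^{-1}$. A variant of our induction proves the difficult implication of \cite[Thm.~A]{LY}.

\begin{Maintheorem}[Li--Yang]\label{thm:D}
Let $G$ be a countably infinite group with identity $e$, and let $e \in D \subseteq G$. If $\{s \in G \mid Fs \subseteq D\}$ is syndetic for every finite $F \subseteq D$, then some minimal subsystem of $2^G$ contains a set $Y$ with $e \in Y \subseteq D$.
\end{Maintheorem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:C} is proved in Section \ref{sec:words}, and Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section \ref{sec:AB}. Section \ref{sec:groups}, on which nothing else depends, treats groups, and Section \ref{sec:open} poses a question. No result of \cite{GL} or \cite{LY} is used in any proof.

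\section{Preliminaries}\label{sec:prelim}

\subsection{Sets and filters}

For $A \subseteq \N_0$ and $n \in \N_0$, write $A-n := \{m \in \N \mid m+n \in A\}$. An intersection of no sets is understood to be $\N$. By an \emph{interval} we mean a set $[a,b) = \{a, \ldots, b-1\} \subseteq \N_0$; its \emph{length} is $b-a$. A subset of $\N$ is \emph{syndetic} if, for some $N$, it contains one of any $N$ consecutive positive integers.

A \emph{filter} $\filter$ is a collection of subsets of $\N$ closed under supersets and pairwise intersections. It is \emph{syndetic} if each of its members is. It is \emph{idempotent} if, for every $A \in \filter$, the set
\[
  A - \filter := \{ n \in \N \mid A-n \in \filter \}
\]
also lies in $\filter$.

\subsection{Topological and symbolic dynamics}

A \emph{system} $(X,T)$ consists of a nonempty compact metric space and a continuous map $T : X \to X$. It is \emph{minimal} if $X$ is the only nonempty closed set $Y$ with $TY \subseteq Y$, or equivalently, if $\{T^n y \mid n \in \N\}$ is dense for every $y \in X$.

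A \emph{word} is a finite string $u = u_0 \cdots u_{n-1}$ of $0$'s and $1$'s, and $|u| = n$ is its length. A \emph{subword} of a word or sequence is a block of consecutive letters. For a set of words $\W$, let $\cat{\W}$ be the set of finite concatenations of members of $\W$, including the empty word. A sequence $x \in \{0,1\}^{\N_0}$ is \emph{uniformly recurrent} if each prefix of $x$ occurs in all sufficiently long subwords of $x$. The shift on $\{0,1\}^{\N_0}$ is $(\sigma x)_i := x_{i+1}$.

We need only the following textbook facts (cf.\ \cite[Ch.~1]{F}).

\begin{lemma}\label{lem:standard}\leavevmode
\begin{enumerate}
  \item In a minimal system, $R(x,U)$ is syndetic for every point $x$ and every nonempty open set $U$.
  \item If $x \in \{0,1\}^{\N_0}$ is uniformly recurrent and $X_x := \overline{\{\sigma^n x \mid n \in \N_0\}}$, then $(X_x,\sigma)$ is minimal.
\end{enumerate}
\end{lemma}

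\begin{proof}
(1) The open sets $T^{-n}U$, $n \in \N$, cover $X$, so for some $N$ those with $n \leq N$ do. Applying this to $T^m x$ shows that $R(x,U)$ meets $\{m+1, \ldots, m+N\}$ for all $m \in \N_0$.

(2) Every subword of a point $y \in X_x$ is a subword of $x$, so every prefix of $x$ occurs in $y$. Hence every nonempty, closed, invariant subset of $X_x$ contains $x$ and therefore equals $X_x$.
\end{proof}

\section{Uniformly recurrent subsets: proof of Theorem \ref{thm:C}}\label{sec:words}

Let $D$ and $d$ be as in the theorem. Say that a word $u$ \emph{fits at} $m \in \N_0$, or that it \emph{fills} the interval $[m,m+|u|)$, if $m+i \in D$ whenever $u_i = 1$. If two words fill adjacent intervals, then their concatenation fills the union. The hypothesis on $D$, applied to $F = \{i \mid u_i = 1\}$, says that
\begin{equation}\label{eq:fits}
  \text{a word that fits at $0$ fits at a syndetic set of positions.}
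\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For each $k \in \N_0$, we construct a word $w_k$, a set of words $\W_k$, and a number $L_k \in \N$ such that
\begin{enumerate}
  \item[(a)] $w_k$ belongs to $\W_k$ and fits at $0$;
  \item[(b)] every interval of length at least $L_k$ is filled by some word in $\cat{\W_k}$.
\end{enumerate}
Begin with $w_0 := 0^d1$, $\W_0 := \{0,w_0\}$, and $L_0 := 1$. Property (a) holds because $d \in D$, and (b) holds because a string of $0$'s fits anywhere.

Suppose that level $k$ has been constructed. By (a) and \eqref{eq:fits}, there is $N$ such that $w_k$ fits at one of any $N$ consecutive positive integers. Put
\[
  L_{k+1} := 2L_k + N + |w_k|, \qquad
  \W_{k+1} := \big\{ u w_k v \ \big| \ u,v \in \cat{\W_k}, \ |u w_k v| < 2L_{k+1} \big\}.
\]
By (b), some $v_k \in \cat{\W_k}$ of length $L_k$ fits at $|w_k|$. The word $w_{k+1} := w_k v_k$ then satisfies (a) at level $k+1$.

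To check (b) at level $k+1$, note that an interval of length at least $L_{k+1}$ can be cut into intervals $[a,b)$ with $L_{k+1} \leq b-a < 2L_{k+1}$. It is enough to fill each of these. Choose $m \in [a+L_k,\,a+L_k+N)$ at which $w_k$ fits. The intervals $[a,m)$ and $[m+|w_k|,b)$ both have length at least $L_k$, so they are filled by words $u,v \in \cat{\W_k}$. Then $u w_k v$ belongs to $\W_{k+1}$ and fills $[a,b)$. This completes the induction.

Each $w_k$ is a proper prefix of $w_{k+1}$, so these words are the prefixes of a single $x \in \{0,1\}^{\N_0}$. We have $x_d = 1$, and $x$ vanishes outside $D$ because every $w_k$ fits at $0$. Now fix $k$. Since $w_j \in \W_j$, and hence $\W_{j+1} \subseteq \cat{\W_j}$, for all $j$, every $w_j$ with $j > k$ is a concatenation of words from $\W_{k+1}$. Those words are shorter than $2L_{k+1}$, and each contains $w_k$. Therefore every subword of $x$ of length $4L_{k+1}$ contains $w_k$, and $x$ is uniformly recurrent.
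\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

The implications that do not use Theorem \ref{thm:C} are routine, and we argue for them essentially as in \cite{GL}. The set $B$ in (3) $\Rightarrow$ (2) below is the usual device from the theory of idempotent ultrafilters \cite[Lemma~4.14]{HS}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) $\Rightarrow$ (3). Let $A \supseteq R(x,U)$, where $U$ is an open neighborhood of $x$ in a minimal system $(X,T)$. Let $\filter$ consist of all supersets of the sets $R(x,V)$ with $V$ an open neighborhood of $x$. This is a filter containing $A$, and it is syndetic by Lemma \ref{lem:standard}(1). Suppose $A' \supseteq R(x,V)$ for such a $V$. For $n \in R(x,V)$, we have $x \in T^{-n}V$ and $A'-n \supseteq R(x,T^{-n}V)$, so $A'-n \in \filter$. Thus $A'-\filter \supseteq R(x,V)$, and $\filter$ is idempotent.

(3) $\Rightarrow$ (2). Let $\filter$ be a syndetic, idempotent filter containing $A$, and put $B := A \cap (A-\filter) \in \filter$. For $f \in B$, we have $A-f \in \filter$, and so
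\[
  B-f = (A-f) \cap \big((A-f)-\filter\big) \in \filter.
\]
For finite $F \subseteq B$, the set $B \cap \bigcap_{f \in F}(B-f)$ therefore lies in $\filter$ and is syndetic.

(2) $\Rightarrow$ (1). The set $D := B \cup \{0\}$ satisfies the hypothesis of Theorem \ref{thm:C}, because $D-0 = B$ and $D-f = B-f$ for $f \in B$. Let $x$ be given by that theorem with $d = 0$. The system $(X_x,\sigma)$ is minimal by Lemma \ref{lem:standard}(2). The open set $U := \{y \in X_x \mid y_0 = 1\}$ contains $x$, and $R(x,U) = \{n \in \N \mid x_n = 1\} \subseteq B \subseteq A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) $\Rightarrow$ (3). Let $A \supseteq R(x,U)$, where $U$ is a nonempty open set in a minimal system $(X,T)$, and pick $n \in R(x,U)$. Then $T^n x \in U$ and $A-n \supseteq R(T^n x,U)$. So $A-n$ is dynamically central syndetic, and Theorem \ref{thm:B} applies.

(3) $\Rightarrow$ (2). Take $B' \subseteq A-n$ as in Theorem \ref{thm:B}(2). It is syndetic, hence nonempty. The set $B := \{b+n \mid b \in B'\} \subseteq A$ is as required, since $B-(b+n) = B'-b$ for all $b \in B'$.

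(2) $\Rightarrow$ (1). Let $x$ be given by Theorem \ref{thm:C} with $D = B$ and any $d \in B$. In the minimal system $(X_x,\sigma)$, the open set $U := \{y \in X_x \mid y_0 = 1\}$ contains $\sigma^d x$, and $R(x,U) \subseteq B \subseteq A$.
\end{proof}

\section{Countable groups: proof of Theorem \ref{thm:D}}\label{sec:groups}

In a group, we replace intervals by the cells of nested partitions, and we strengthen the induction by ranging over all translates of $D$ in place of all intervals.

A partition $\Part$ of $G$ is \emph{bounded} if there is a finite set $K$, called a \emph{bound}, such that $P \subseteq Kt$ whenever $t \in P \in \Part$. The following merging step is familiar from the construction of nested tilings (cf.\ \cite{DHZ}).

\begin{lemma}\label{lem:merge}
Let $\Part$ be a bounded partition of $G$, and let $E \subseteq G$ be finite. There is a bounded partition each of whose cells is a union of cells of $\Part$ and contains a right translate of $E$.
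\end{lemma}

\begin{proof}
Assume that $e \in E$, let $K$ be a bound for $\Part$, and put $H := KE$. Choose $M \subseteq G$ maximal such that the sets $Hg$, $g \in M$, are pairwise disjoint. By maximality, $G = H^{-1}HM$. A cell that meets $Eg$, with $g \in M$, lies in $Hg$. It thus determines $g$, and we assign it to $g$. Assign every other cell to some $g \in M$ for which it meets $H^{-1}Hg$. The union of the cells assigned to $g$ contains $Eg$ and lies in $Jg$, where $J := KH^{-1}H$. These unions form a partition with bound $JJ^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Fix finite sets $e \in F_1 \subseteq F_2 \subseteq \cdots$ with union $G$. Say that $Z \subseteq G$ is \emph{$j$-marked on} $P \subseteq G$ if there is $h \in Z$ with $F_jh \subseteq P$ and $Z \cap F_jh \subseteq Dh$. This depends only on $Z \cap P$. We construct successively coarser bounded partitions $\Part_k$ and sets $Z_{k,g}$, for $k \in \N_0$ and $g \in G$, such that
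\begin{equation}\label{eq:marked}
  g \in Z_{k,g} \subseteq Dg, \quad\text{and}\quad
  Z_{k,g} \text{ is $j$-marked on each cell of } \Part_j \text{ for } 1 \leq j \leq k.
\end{equation}
Begin with the partition $\Part_0$ into singletons and with $Z_{0,g} := Dg$.

Suppose that level $k$ has been constructed. Let $K$ be a bound for $\Part_k$, and put $F := KF_{k+1}$. By hypothesis, $S := \{s \in G \mid (D \cap F)s \subseteq D\}$ satisfies $G = QS$ for some finite $Q$. Put $E := FQ^{-1}$. Since $G$ is infinite, $E \cap Ea = \emptyset$ for some $a \in G$. Applying Lemma \ref{lem:merge} to $\Part_k$ and $E \cup Ea$ gives a partition $\Part_{k+1}$ each of whose cells contains two disjoint right translates of $E$.

Fix $g \in G$. For each $P \in \Part_{k+1}$, choose $t$ with $Et \subseteq P \setminus \{g\}$, write $tg^{-1} = qs$ with $q \in Q$ and $s \in S$, and put $h_P := q^{-1}t = sg$. Let $W_P$ be the union of the cells of $\Part_k$ that meet $F_{k+1}h_P$. Then
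\[
  F_{k+1}h_P \subseteq W_P \subseteq Fh_P \subseteq P \setminus \{g\}
  \qquad\text{and}\qquad
  Dh_P \cap W_P \subseteq (D \cap F)h_P \subseteq Dg.
\]
Define $Z_{k+1,g}$ to agree with $Z_{k,h_P}$ on each $W_P$ and with $Z_{k,g}$ elsewhere. The display shows that $g \in Z_{k+1,g} \subseteq Dg$, and that $h_P$ witnesses that $Z_{k+1,g}$ is $(k+1)$-marked on $P$. On each cell of $\Part_k$, the set $Z_{k+1,g}$ agrees with a single set of level $k$, so it inherits the markings for $j \leq k$. This proves \eqref{eq:marked} at level $k+1$.

Let $Z$ be a subsequential limit of $(Z_{k,e})_k$ in $2^G$. Cells are finite, so $Z$ is $j$-marked on every cell of $\Part_j$, for all $j \in \N$. Consider the decreasing closed sets
\[
  V_j := \{ Y \subseteq G \mid e \in Y, \ Y \cap F_j \subseteq D \},
\]
and let $K_j$ be a bound for $\Part_j$. For every $t \in G$, the marking on the cell containing $t$ gives $h \in K_jt$ with $h \cdot Z \in V_j$. Hence the orbit closure of $Z$ lies in the closed set $\bigcup_{c \in K_j} c^{-1} \cdot V_j$. A minimal subsystem of this orbit closure therefore meets every $V_j$. By compactness, it meets $\bigcap_j V_j = \{Y \mid e \in Y \subseteq D\}$.
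\end{proof}

\section{Open questions}\label{sec:open}

Glasscock and Le ask which groups and semigroups admit analogues of their theorems \cite[Question~6.1]{GL}. Our proof of Theorem \ref{thm:D} exhausts $G$ by a sequence of finite sets, and we do not know how to avoid this.

\begin{question}
Does Theorem \ref{thm:D} hold for uncountable discrete groups?
\end{question}

\end{document}
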